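\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\kcut}{$k$\textsc{-Cut}}

\begin{document}

\title{A Short Proof of the $n^{(1+o(1))k}$ Bound for Minimum $k$-cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \kcut{} problem asks for the cheapest way to break a graph into $k$ pieces by removing edges. Li [FOCS'19] proved that a combinatorial, randomized algorithm solves it on simple graphs in $k^{O(k)}n^{(1+o(1))k}$ time.

We give a short, self-contained proof of a stronger statement: repeated random contraction solves \kcut{} in $k^{O(k)}n^{k+2\ln k+O(1)}$ time, even on weighted graphs. The analysis rests on one minimum spanning tree and one linear differential inequality. It needs no sparsification, color coding, tree packing theorem, or sunflower lemma.
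\end{abstract}

\section{Introduction}

In the \kcut{} problem, the vertices of an $n$-vertex graph are to be split into $k$ nonempty parts so that the edges between different parts have the least possible total weight, denoted $\lambda_k$. For $k=2$ this is the global minimum cut problem.

The problem is solvable in polynomial time for each fixed $k$~\cite{GH94}. For many years the best exponent was about $2k$, reached by random contraction~\cite{Kar93,KS96} and by tree packing~\cite{Tho08}. Li~\cite{Li19} brought the time down to $k^{O(k)}n^{(1+o(1))k}$ on simple graphs, and showed that this exponent is essentially the best possible for combinatorial algorithms under a conjecture on $k$-clique.\footnote{The $o(1)$ term tends to zero as $k$ grows; see also~\cite[Section~1]{GHLL22}. In~\cite{Li19} it absorbs factors of $n^{O(1)}$, $n^{\sqrt k}$ and $n^{O(k/\log k)}$.} That proof combines an extension of Kawarabayashi--Thorup sparsification with tree packing, color coding, heavy-light decomposition and dynamic programming.

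The simplest route to exponent $k$ that we know of is due to Gupta, Harris, Lee and Li~\cite{GLL20,GHLL22}. They showed that random contraction finds a minimum $k$-cut of a weighted graph with probability $k^{-O(k^2)}n^{-k}$. Their proof counts small $2$-cuts using a strengthened sunflower lemma and an induction on Venn diagrams, and then verifies an explicit formula for the survival probability by a second induction. Because of the factor $k^{O(k^2)}$, this bound gives Li's theorem for fixed $k$, but not for all $k$.

This paper analyzes the same contraction process by a much shorter argument, which gives Li's theorem for all $k$ and extends it to weighted graphs.

\begin{theorem}[Main Result]\label{thm:main}
There is a combinatorial, randomized algorithm that, given an integer $k$ and an $n$-vertex graph with positive edge weights, finds a minimum $k$-cut with probability at least $1-1/n$ in time
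\[
k^{O(k)}\,n^{k+2\ln k+O(1)}\;=\;k^{O(k)}\,n^{(1+o(1))k}.
\]
In particular, this holds for simple graphs.
\end{theorem}

Arithmetic on weights is counted at unit cost. For a simple graph, all weights that arise are integers of size at most $n^2$.

\subsection{Our Techniques}

Scale the weights so that $\lambda_k$ is slightly more than $k$. If each of the $i$ vertices of the current contracted graph had weighted degree at least $2$, a random edge would lie in the optimal cut with probability at most about $k/i$. The cut would then survive with probability about $n^{-k}$. The obstacle is the presence of \emph{light} vertex sets, those with boundary weight below $2$. We follow the plan of~\cite{GLL20,GHLL22}: show that light sets are few, and that contraction destroys them quickly. The first step is carried out differently, and the second becomes a short calculation.

\paragraph{One Spanning Tree}
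Suppose that each new connected component costs slightly more than $1$ to create. Take many light sets of the same size through a common vertex, and let the cost of an edge be the number of these sets whose boundary contains it. A minimum spanning tree then crosses the sets fewer than twice on average. So two of them are rooted subtrees, hence nested, hence equal. Summing over vertices and sizes leaves only $O(kn\log n)$ light sets.

The tree step is the dual form of Karger's tree packing argument~\cite{Kar00}; this dual form is also used for near-minimum cuts in~\cite{Lee26}. The summation over sizes is Lomonosov's argument for cross-free families (see~\cite{KPT19}).

\paragraph{Removing a Cheap Partition}
The supposition above may fail in the input graph. We enforce it, in the analysis only, by deleting a minimum $(k-g)$-cut for a suitable $g$, much as one moves along the sequence of cheapest partitions in~\cite{RS08}. We then control only the next $g$ components, and the tree argument needs each of them to cost $1+2/g$. Allowing this surcharge for every $g<k$ is what adds $2\ln k$ to the exponent. This choice of $g$, and its combination with the tree argument, are to our knowledge new.

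\paragraph{Exponential Clocks}
We run the contraction in continuous time, a standard view that is also taken in~\cite{GLL20} and recently in~\cite{Str26}. The number of vertices falls at a rate equal to the remaining edge weight, so its expectation obeys a linear differential inequality. (Differential equations serve as a heuristic guide in~\cite{GHLL22}.) By time $\ln n$ only $O(k\log^2 n)$ vertices are left, and from there the original analysis of Karger and Stein~\cite{KS96} is good enough.

These references are for credit. No result from them is assumed below.

\subsection{Related Work}

\paragraph{Faster algorithms for fixed $k$.}
For fixed $k$, smaller exponents than ours are known. The algorithm of~\cite{GHLL22} takes $n^k(\log n)^{O(k^2)}$ time. Li and Vaughn~\cite{LV26} obtain $k^{O(k^2)}n^{k-2}(m+n)\log^3 n$ on weighted graphs with $m$ edges, and Vaughn~\cite{Vau26} obtains $k^{O(k^2)}n^{k-1}\log^2n$. Both build on the count of light cuts in~\cite{GHLL22}. On simple graphs, fast matrix multiplication gives exponent $ck+O(1)$ for a constant $c<1$~\cite{HL22,LV26}. What we add is a short proof and the $k^{O(k)}$ dependence for weighted graphs.

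\paragraph{Counting cuts.}
There are at most $k^{O(k)}n$ two-way cuts of weight below $2\lambda_k/k$~\cite{GHLL22}. Our count uses a slightly lower threshold and a modified graph, and in exchange it is linear in $k$. Cong and Xu~\cite{CX26} determine the exact exponent for the number of near-minimum $k$-cuts when $k$ is fixed.

\section{Preliminaries}

Graphs are undirected, have positive edge weights $w$, and may have parallel edges. We write $w(F)$ for the total weight of an edge set $F$, and $\partial_H S$ for the set of edges of a graph $H$ with exactly one endpoint in $S$. The number of connected components of $H$ is $\kappa(H)$. When vertices are merged, loops are discarded and all other edges keep their identities and weights. To \emph{contract} an edge is to merge its endpoints.

The input is $G=(V,E)$, with $2\le k\le n=|V|$. A \emph{$j$-cut} is a partition of $V$ into $j$ nonempty parts. Its edges are those joining different parts, and its weight is their total weight. Let $\lambda_j$ be the minimum weight of a $j$-cut, so $\lambda_1=0$. Grouping components into $j$ parts shows that
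\begin{equation}\label{eq:basic}
\kappa(G-F)\ge j\quad\Longrightarrow\quad w(F)\ge\lambda_j .
\end{equation}
If $\kappa(G)\ge k$, the problem is trivial. We therefore assume $\kappa(G)<k$, so that $\lambda_k>0$.

\paragraph{Normalization.}
For an integer $g\ge0$, put
\[
\alpha_g:=\sum_{i=1}^g\Bigl(1+\frac2i\Bigr),\qquad\text{and let}\qquad \alpha:=\alpha_{k-1}\le\min\{3k,\ k+1+2\ln k\}.
\]
Our algorithm is unaffected by scaling the weights. \textbf{Throughout the analysis, the weights are scaled so that $\lambda_k=\alpha$.}

\paragraph{Exponential Clocks.}
Let each edge $e$ \emph{arrive} at an independent exponential time of rate $w(e)$. Let $G_t$ be the graph on $V$ formed by the edges that have arrived by time $t$. For any edge set $F$, no edge of $F$ has arrived by time $t$ with probability $e^{-tw(F)}$.

Suppose we contract each edge as it arrives, unless it has already become a loop. The vertices at time $t$ are then the components of $G_t$. By memorylessness, each contracted edge is chosen from the current graph with probability proportional to its weight.

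\section{Algorithm Outline}

This section derives Theorem~\ref{thm:main} from the two statements below. The first is proved in Section~\ref{sec:light}. Its only role is to imply the second, which is proved in Section~\ref{sec:comp}.

\begin{theorem}[Few light sets]\label{thm:light}
By deleting edges of $G$ and merging at most $k-1$ vertices into a single vertex $z$, one can obtain a graph $H$ with the following properties.
\begin{enumerate}
\item Every nonempty $S\subseteq V(H)\setminus\{z\}$ has $w(\partial_HS)\ge1$.
\item At most $kn(1+\ln n)$ of these sets have $w(\partial_HS)<2$. We call such sets \emph{light}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Few components]\label{thm:comp}
At time $t=\ln n$, we have $\E[\kappa(G_t)]\le k(1+\ln n)^2$.
\end{theorem}

The algorithm is Karger's contraction algorithm, stopped at $2k$ vertices. Set
\[
N:=\bigl\lceil 2k(3+\ln n)^2\bigr\rceil,\qquad p:=\tfrac12\,n^{-\alpha}N^{-2k}.
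\]

\begin{algorithm}[H]
\caption{\texttt{ContractKCut}$(G,k)$}\label{alg:main}
\begin{algorithmic}[1]
\For{each of $\lceil p^{-1}\ln n\rceil$ independent trials}
  \State $G'\gets G$
  \While{$G'$ has more than $2k$ vertices}
    \State Contract an edge of $G'$, chosen with probability proportional to its weight
  \EndWhile
  \State Try every $k$-cut of $G'$, and record the lightest as a $k$-cut of $G$
\EndFor
\State\Return the lightest recorded $k$-cut
\end{algorithmic}
\end{algorithm}

Since $\kappa(G')=\kappa(G)<k$, the inner loop always has an edge to choose.

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
Each trial records a minimum $k$-cut with probability at least $p$. Hence Algorithm~\ref{alg:main} fails with probability at most $1/n$.
\end{lemma}
\begin{proof}
Let $\OPT$ be the edge set of a fixed minimum $k$-cut, so $w(\OPT)=\alpha$. If a trial contracts no edge of $\OPT$, this cut is among those it tries. If $n\le2k$, nothing is contracted, so assume $n>2k$. Let $M:=\min\{n,N\}$, which exceeds $2k$.

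\emph{From $n$ to $M$ vertices.} Drive the contractions by the clocks, and let $t=\ln n$. The expected number of edges of $\OPT$ in $G_t$ is at most $t\,w(\OPT)\le3k\ln n$. Deleting an edge adds at most one component, so Theorem~\ref{thm:comp} gives
\[
\E[\kappa(G_t-\OPT)]\le k(1+\ln n)^2+3k\ln n\le N/2 .
\]
By Markov's inequality, $\kappa(G_t-\OPT)\le N$ with probability at least $1/2$. This event depends only on the clocks outside $\OPT$. Independently of it, no edge of $\OPT$ has arrived by time $t$ with probability $n^{-\alpha}$. When both events occur, $\kappa(G_t)\le N$, and the trial reaches $M$ vertices without contracting an edge of $\OPT$.

\emph{From $M$ to $2k$ vertices.} Suppose $G'$ has $i>2k$ vertices and total edge weight $W$. Isolating its $k-1$ vertices of least weighted degree gives a $k$-cut, so $\lambda_k\le(k-1)\cdot2W/i$. The next edge therefore lies in $\OPT$ with probability at most $\lambda_k/W\le2k/i$. Whatever happened earlier, all remaining contractions avoid $\OPT$ with probability at least
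\[
\prod_{i=2k+1}^{M}\Bigl(1-\frac{2k}i\Bigr)=\binom M{2k}^{-1}\ge N^{-2k}.
\]
Multiplying the bounds for the two stages gives $p$. All trials fail with probability at most $(1-p)^{p^{-1}\ln n}\le1/n$.
\end{proof}

\subsection{Running time}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} takes $k^{O(k)}n^{k+2\ln k+O(1)}$ time.
\end{lemma}
\begin{proof}
With $G'$ stored as a weight matrix, the contractions of one trial take $O(n^3)$ time. The final search examines at most $k^{2k}$ partitions of a graph with at most $2k$ vertices. To bound the number of trials, use $x^{4k}\le(4k)!\,e^x$ with $x=3+\ln n$:
\[
N^{2k}\le(3k)^{2k}(3+\ln n)^{4k}\le(3k)^{2k}\,(4k)!\,e^3n=k^{O(k)}n.
\]
So there are $k^{O(k)}n^{\alpha+1}\ln n$ trials, and $\alpha\le k+1+2\ln k$.
\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:time} together give Theorem~\ref{thm:main}.

\section{Counting Light Sets}\label{sec:light}

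Here we prove Theorem~\ref{thm:light}. We first construct $H$, and then count its light sets.

\subsection{Removing a Cheap Partition}

\begin{lemma}\label{lem:H}
There are an integer $g$ with $1\le g\le k-1$ and a connected graph $H$, obtained from $G$ by deleting edges and merging $k-g$ vertices into a vertex $z$, such that with $\mu:=1+2/g$,
\begin{equation}\label{eq:price}
w(F)\ge\mu\cdot\min\{\kappa(H-F)-1,\ g\}\qquad\text{for every }F\subseteq E(H).
\end{equation}
\end{lemma}
\begin{proof}
Let $g\ge1$ be the least integer with $\lambda_{k-g}\le\lambda_k-\alpha_g$. The value $k-1$ qualifies, since both sides are then $0$. Put $j:=k-g$. For $1\le\ell\le g$ we have $\lambda_{j+\ell}\ge\lambda_k-\alpha_{g-\ell}$, by the minimality of $g$ when $\ell<g$, and trivially when $\ell=g$. Therefore
\begin{equation}\label{eq:gap}
\lambda_{j+\ell}-\lambda_j\ \ge\ \alpha_g-\alpha_{g-\ell}\ \ge\ \mu\ell\qquad(0\le\ell\le g),
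\end{equation}
because every term of the sum $\alpha_g$ is at least $\mu$, and the case $\ell=0$ is trivial.

Let $F_0$ be the edge set of a minimum $j$-cut. Since $\lambda_{j+1}>\lambda_j$, the graph $G-F_0$ has exactly $j$ components by~\eqref{eq:basic}. Choose one vertex in each, and merge these $j$ vertices into $z$. This turns $G-F_0$ into a connected graph $H$.

Let $F\subseteq E(H)$ and $\ell:=\min\{\kappa(H-F)-1,\,g\}$. The chosen vertices lie in different components of $G-F_0-F$, so that graph has $\kappa(H-F)+j-1\ge j+\ell$ components. By~\eqref{eq:basic} and~\eqref{eq:gap}, $w(F)\ge\lambda_{j+\ell}-w(F_0)=\lambda_{j+\ell}-\lambda_j\ge\mu\ell$.
\end{proof}

Fix $g$, $\mu$, $H$ and $z$ as in the lemma. Taking $F=\partial_HS$ in~\eqref{eq:price} gives $w(\partial_HS)\ge\mu\ge1$, which is Property~1 of Theorem~\ref{thm:light}.

\subsection{One Spanning Tree}

\begin{lemma}\label{lem:tree}
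For every vertex $v$ of $H$ and every $s\ge1$, at most $g/2$ light sets of size $s$ contain $v$.
\end{lemma}
\begin{proof}
Suppose $S_1,\ldots,S_r$ are distinct such sets, where $r:=\lfloor g/2\rfloor+1$. Note that $g+1\le2r\le g+2=\mu g$. Since the sets are light,
\begin{equation}\label{eq:total}
\sum_{i=1}^r w(\partial_HS_i)<2r\le\mu g .
\end{equation}
Give each edge $e$ the cost $c(e):=|\{i:e\in\partial_HS_i\}|$. Let $T$ be the minimum spanning tree of $H$ that Kruskal's algorithm builds for these costs. We bound its cost $c(T)=\sum_i|T\cap\partial_HS_i|$ in two ways.

\emph{Lower bound.} Root $T$ at $z$. Each $S_i$ contains $v$ and not $z$, so its boundary contains an edge of $T$. If it contains exactly one, then $S_i$ is the set of descendants of some vertex. Two sets of this form that share $v$ are nested, and the $S_i$ are distinct sets of equal size. So this happens for at most one $i$, and
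\[
c(T)\ge2r-1\ge g .
\]

\emph{Upper bound.} For each integer $a\ge1$, let $F_a:=\{e:c(e)\ge a\}$. Kruskal's algorithm scans the edges outside $F_a$ first. It then holds a forest with $\kappa(H-F_a)$ components, so $|T\cap F_a|=\kappa(H-F_a)-1$. By~\eqref{eq:total} we have $w(F_a)<\mu g$, and so~\eqref{eq:price} gives $\kappa(H-F_a)-1\le w(F_a)/\mu$. Each edge $e$ lies in exactly $c(e)$ of the sets $F_a$. Hence
\[
c(T)=\sum_{a\ge1}|T\cap F_a|\le\frac1\mu\sum_{a\ge1}w(F_a)=\frac1\mu\sum_{i=1}^rw(\partial_HS_i)<g .
\]
The two bounds contradict each other.
\end{proof}

Count the pairs $(v,S)$ in which $S$ is a light set of size $s$ and $v\in S$. Lemma~\ref{lem:tree} shows that there are at most $kn/s$ light sets of size $s$. Summing over $1\le s\le n$ gives at most $kn(1+\ln n)$ light sets. This is Property~2, and Theorem~\ref{thm:light} is proved.

\section{Counting Components}\label{sec:comp}

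It remains to prove Theorem~\ref{thm:comp}. Take $H$ and $z$ from Theorem~\ref{thm:light}, and put $L:=kn(1+\ln n)$. Let $H_t$ be the spanning subgraph of $H$ formed by the edges that have arrived by time $t$. Define
\[
f(t):=\E[\kappa(H_t)]-1,
\]
the expected number of components of $H_t$ that avoid $z$. Let $X_t$ be the number of these components whose vertex sets are light. Let $W_t$ be the total weight of the edges of $H$ that join different components of $H_t$. We need three facts.

\begin{enumerate}
\item \emph{$f'(t)=-\E[W_t]$.} The process $H_t$ is a finite Markov chain. Each edge $e$ joining two of its components arrives at rate $w(e)$ and lowers $\kappa(H_t)$ by one. No other arrival changes $\kappa(H_t)$.

\item \emph{$W_t\ge\kappa(H_t)-1-X_t$.} The right side counts the components that avoid $z$ and are not light. Each has boundary weight at least $2$ in $H$, and an edge lies on the boundary of at most two components.

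\item \emph{$\E[X_t]\le Le^{-t}$.} There are at most $L$ light sets. A light set $S$ is a component of $H_t$ only if no edge of $\partial_HS$ has arrived, which has probability $e^{-tw(\partial_HS)}\le e^{-t}$.
\end{enumerate}

Together these give $f'(t)\le-f(t)+Le^{-t}$, that is, $(e^tf(t))'\le L$. Since $f(0)\le n$, integrating yields
\[
f(t)\le(n+Lt)\,e^{-t}.
\]
The graph $H_t$ is obtained from $G_t$ by deleting edges and merging at most $k-1$ vertices, so $\kappa(G_t)\le\kappa(H_t)+k-2$. At $t=\ln n$ we conclude that
\[
\E[\kappa(G_t)]\le f(\ln n)+k-1\le k+k(1+\ln n)\ln n\le k(1+\ln n)^2 .
\]
This proves Theorem~\ref{thm:comp}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
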